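\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\ft}{\mathfrak{t}}
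\newcommand{\bC}{\mathbb{C}}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sca}[1]{\langle #1\rangle}
\newcommand{\qand}{\quad\text{and}\quad}

\addtocontents{toc}{\protect\setcounter{tocdepth}{1}}

\begin{document}

\title{Morita's theorem for operator systems and C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Morita equivalence class of an operator system, or of a C*-algebra, can be recovered from its representations on Hilbert space.
As morphisms we take all unital completely positive maps, normal or not, that carry one representation to another.
We determine every equivalence between two such categories, without assuming linearity or continuity: it is composed of a change of order unit, induction along a ternary ring of operators and, possibly, transposition.
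It follows that two C*-algebras have equivalent categories if and only if one is strongly Morita equivalent to the other or to its opposite.
Two operator systems are $\Delta$-equivalent if and only if there is an oriented equivalence that extends to the maps preserving their multiplier algebras.
We also answer a question of Eleftherakis, Kakariadis and Todorov, by showing that the category they considered does not determine the $\Delta$-equivalence class.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Morita's theorem \cite{Mor58} says that two rings have equivalent categories of modules precisely when they are linked by an invertible bimodule, and that every equivalence is given by tensoring with such a bimodule.
The equivalence need not even be assumed additive.

For operator algebras, the categorical and the bimodule notions came apart at the outset.
M. Rieffel \cite{Rie74} showed that the category of Hilbert space representations of a C*-algebra, with intertwining operators as morphisms, sees only the enveloping von Neumann algebra.
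Strong Morita equivalence, which is defined by bimodules and coincides with stable isomorphism in the $\sigma$-unital case \cite{BGR77}, is much finer \cite{Bee82}.
D. Blecher \cite{Ble01a} obtained a categorical description of it by passing from Hilbert spaces to operator modules and using linear contractive functors; see \cite{Ble01b} for nonselfadjoint algebras.
For dual operator algebras, G. Eleftherakis \cite{Ele08} described $\Delta$-equivalence through equivalences of categories of normal representations that extend to the operators intertwining the diagonals.

A Morita theory for operator systems was asked for by A. Connes and W. van Suijlekom \cite{CS21}, and was developed by G. Eleftherakis, E. Kakariadis and I. Todorov \cite{EKT21}.
They introduced $\Delta$-equivalence of operator systems, identified it with stable isomorphism, and proved that it implies the equivalence of two categories of representations.
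For one of these categories the converse fails, for Rieffel's reason; for the other they left it open \cite[Remark 4.4]{EKT21}.
A tensor factorisation theorem was added in \cite{EKT25}, and quantum graphs were treated in \cite{CHKP26}.
As far as we know, no categorical characterisation of $\Delta$-equivalence has been given.

In this paper we give one.
The converse asked about in \cite{EKT21} is false (Example \ref{e_ekt}), but only the morphisms need to be changed.
Let $\S$ be an operator system with multiplier algebra $\A_\S$.
As in \cite{EKT21}, the objects of our category $\fC(\S)$ are the unital completely positive maps $\phi \colon \S \to \B(H)$ that are multiplicative on $\A_\S$.
A morphism from $\phi$ to $\psi \colon \S \to \B(K)$ is a unital completely positive map
\[
\Theta \colon \B(H) \to \B(K) \quad \text{such that} \quad \Theta \circ \phi = \psi .
\]
For a C*-algebra $\A$, the objects of $\fC(\A)$ are the non-degenerate $*$-representations.
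It is essential that $\Theta$ is not required to be normal.
We regard $\fC(\S)$ as a bare category, with no linear, convex or topological structure.

The circle acts on a direct sum of two representations by rotating one summand.
We will see that an equivalence either preserves all these actions or reverses them all, and we call it \emph{oriented} in the first case.
Our first result is new already for C*-algebras.

\begin{thmA}
Let $\A$ and $\B$ be non-zero C*-algebras.
The categories $\fC(\A)$ and $\fC(\B)$ are equivalent if and only if $\A$ is strongly Morita equivalent to $\B$ or to $\B^{\op}$.
Up to natural isomorphism, the oriented equivalences correspond bijectively to the isomorphism classes of imprimitivity bimodules.
\end{thmA}

For operator systems there is a further phenomenon: the category can be insensitive to the choice of the order unit.
This is the only further ambiguity (Theorem \ref{t_structure}), and it is removed by the device of \cite{Ele08}.
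We say that an equivalence has a \emph{$\Delta$-extension} if it extends to a functor on the unital completely positive maps that intertwine the multiplier algebras only.

\begin{thmB}
Two operator systems $\S$ and $\T$ are $\Delta$-equivalent if and only if there is an oriented equivalence $\fC(\S) \to \fC(\T)$ that has a $\Delta$-extension.
Every such equivalence is induced by an essentially unique ternary ring of operators.
\end{thmB}

The earlier reconstruction theorems of M. Takesaki and K. Bichteler for C*-algebras \cite{Tak67, Bic69}, and of K. Davidson and M. Kennedy for operator systems \cite{DK19}, take the underlying Hilbert spaces and a topology as part of the data, and they recover the object up to isomorphism.
Here both have to be extracted from the category.
To recover linear maps between Hilbert spaces we adjoin a fixed reference representation and read off an off-diagonal corner.
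This device is known in quantum information theory as gluing, or vacuum extension, of channels \cite{Abe04, CK19}.
The singular morphisms then supply ultraproducts, and a compactness argument produces the bimodule.
That step is in the spirit of M. Makkai's reconstruction of a theory from its models \cite{Mak87}, although none of his results is used.

We proceed as follows.
Section \ref{s_prel} fixes notation.
In Section \ref{s_cat} we define the category and construct three kinds of equivalences.
In Section \ref{s_lin} we linearise an arbitrary equivalence, and in Section \ref{s_bim} we construct its bimodule.
Section \ref{s_morita} contains the main theorems and some consequences.
Section \ref{s_ex} shows that the hypotheses cannot be dropped.

\section{Preliminaries}\label{s_prel}

\subsection{Completely positive maps}

We write $[X]$ for the closed linear span of a set $X$, and abbreviate ``unital completely positive'' to \emph{ucp}.
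Inner products are linear in the first variable, and $\Ad u(x) = uxu^*$.
We use freely the theorems of Stinespring and Arveson and the theory of multiplicative domains \cite{Pau02}.
In particular, a ucp map between C*-algebras with a ucp inverse is a $*$-isomorphism.
Also, if two completely positive maps on $\B(H)$ add up to the identity, then both are scalar multiples of it.

\subsection{Pairs and their representations}

Operator systems are assumed complete.
The \emph{multiplier algebra} of an operator system $\S$ is
\[
\A_\S = \{ a \in \mathrm{C}^*_{\rm env}(\S) \mid a\S \subseteq \S \text{ and } a^*\S \subseteq \S \}.
\]
It is a unital C*-algebra contained in $\S$.
The next definition lets us treat operator systems and arbitrary C*-algebras together.

\begin{definition}
A \emph{pair} $(\S,\A)$ is one of the following:
\begin{enumerate}
\item[(U)] an operator system $\S$ with a unital C*-subalgebra $\A \subseteq \A_\S$;
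\item[(C)] a non-zero C*-algebra $\S = \A$, unital or not.
\end{enumerate}
A \emph{representation} $\si = (H_\si, \phi_\si)$ of the pair consists of a non-zero Hilbert space and a completely positive map $\phi_\si \colon \S \to \B(H_\si)$ whose restriction to $\A$ is a non-degenerate $*$-representation.
It is \emph{faithful} if $\phi_\si$ is a complete order embedding.
\end{definition}

The representations of $(\S,\A_\S)$ are the C*-representations of \cite{EKT21}.
Each $\phi_\si$ is an $\A$-bimodule map, and we often write $av$ for $\phi_\si(a)v$.
Faithful representations exist, and every non-degenerate $*$-representation of $\A$ extends to a representation of the pair.

We will use Arveson's theorem in the following form.
Let $\om$ be faithful, let $(e_\lambda)$ be an approximate unit of $\A$, and let $\chi \colon \S \to \B(K)$ be completely positive.
Then there is a completely positive map $\Lambda \colon \B(H_\om) \to \B(K)$ with
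\begin{equation}\label{eq_arv}
\Lambda \circ \phi_\om = \chi \qand \Lambda(1) = \text{w*-}\lim_\lambda \chi(e_\lambda).
\end{equation}

\subsection{$\Delta$-equivalence}

We call two pairs $(\S,\A)$ and $(\T,\B)$ \emph{$\Delta$-equivalent} if they have faithful representations, on $H$ and $K$ say, and there is a closed ternary ring of operators (TRO) $\M \subseteq \B(H,K)$ such that
\[
[\M^*\M] = \A, \quad [\M\M^*] = \B, \quad [\M^*\T\M] = \S, \quad [\M\S\M^*] = \T .
\]
We then say that $\M$ \emph{implements} the equivalence.
For pairs of type (C) this is strong Morita equivalence.
By \cite[Proposition 3.9]{EKT21}, operator systems $\S$ and $\T$ are $\Delta$-equivalent, written $\S \sim_\Delta \T$, if and only if the pairs $(\S,\A_\S)$ and $(\T,\A_\T)$ are.
By \cite[Theorem 3.8]{EKT21}, this happens if and only if $\S$ and $\T$ are stably isomorphic.

\subsection{Families and means}

For a family $\si = (\si_i)_{i \in I}$ of representations, indexed by a non-empty set, let $\B(\si)$ be the $\ell^\infty$-sum of the algebras $\B(H_{\si_i})$, and let $\Gamma(\si)$ be the $\ell^\infty$-sum of the spaces $H_{\si_i}$.
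We put $\phi_\si(s) = (\phi_{\si_i}(s))_i$ and $\Gamma_0(\si) = [\A\,\Gamma(\si)]$; for pairs of type (U) we have $\Gamma_0(\si) = \Gamma(\si)$.
A representation is regarded as a family with one member, and $\si^I$ denotes a constant family.

A \emph{mean} $\mu$ on $I$ is a state of $\ell^\infty(I)$, equivalently a finitely additive probability measure.
Let $E_\mu(\si)$ be the Hausdorff completion of $\Gamma(\si)$ for the form $\mu(i \mapsto \sca{\gamma_i,\delta_i})$, and let $Q_\mu \colon \Gamma(\si) \to E_\mu(\si)$ be the canonical map.
A bounded family $x = (x_i)$ of operators induces an operator $x^\mu$, given by $x^\mu Q_\mu \gamma = Q_\mu(x\gamma)$.
This construction respects products and adjoints.

\begin{lemma}\label{l_means}
\begin{enumerate}[\upshape(i)]
\item Every functional $f$ on $\Gamma(\si)$ with $\|f\| \leq 1$ has the form $\sca{Q_\mu(\cdot), v}$ for a mean $\mu$ and a vector $v \in E_\mu(\si)$ with $\|v\| \leq 1$.
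\item Every state of $\B(H)$ has the form $y \mapsto \mu(w \mapsto \sca{yw,w})$ for a mean $\mu$ on the unit sphere of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $\|f\| = 1$.
For $J \subseteq I$, let $\mu(J)$ be the norm of $f$ on the elements supported in $J$.
Since $\Gamma(\si)$ carries the supremum norm, $\mu$ is a mean.
Partitioning $I$ into finitely many sets on which $\|\gamma_i\|$ is almost constant, we get $|f(\gamma)| \leq \mu(i \mapsto \|\gamma_i\|) \leq \|Q_\mu\gamma\|$.

(ii) The states of this form constitute a weak* compact convex set that contains the vector states.
\end{proof}

\section{The category of representations}\label{s_cat}

\subsection{Morphisms}

\begin{definition}
Let $\si$ and $\tau$ be representations of $(\S,\A)$, or families of representations.
A ucp map $\Theta \colon \B(\si) \to \B(\tau)$ is a \emph{morphism} if $\Theta\phi_\si = \phi_\tau$, and a \emph{$\Delta$-morphism} if this identity holds on $\A$.
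The representations and their morphisms form the category $\fC(\S,\A)$; with the $\Delta$-morphisms they form a larger category $\fC_\Delta(\S,\A)$.
A \emph{$\Delta$-extension} of a functor $\fC(\S,\A) \to \fC(\T,\B)$ is an extension of it to a functor $\fC_\Delta(\S,\A) \to \fC_\Delta(\T,\B)$.
\end{definition}

We write $\fC(\S) = \fC(\S,\A_\S)$ for an operator system, and $\fC(\A) = \fC(\A,\A)$ for a C*-algebra.

Every $\Delta$-morphism is an $\A$-bimodule map.
Hence a $\Delta$-morphism between representations is determined by its values on $\A\,\B(\si)\A$.
The isomorphisms of $\fC(\S,\A)$ are the maps $\Ad U$, where $U$ is a unitary equivalence.
By \eqref{eq_arv}, a representation is faithful if and only if it admits a morphism to every object.

The next lemma shows that the morphisms, as concrete maps, determine $\S$.

\begin{lemma}\label{l_invariant}
Suppose that an operator $x_\si \in \B(H_\si)$ is given for every representation $\si$, and that $\Theta(x_\si) = x_\tau$ for every morphism $\Theta \colon \si \to \tau$.
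Then for all $a,b \in \A$ there is $s \in \S$ such that $\phi_\si(a)x_\si\phi_\si(b) = \phi_\si(s)$ for all $\si$.

If moreover $x_\si = x_\tau$ whenever $\si$ and $\tau$ act on the same Hilbert space and agree on $\A$, then $s \in \A$.
\end{lemma}

\begin{proof}
Let $\R = \S$ in the first case and $\R = \A$ in the second.
Fix a faithful representation $\om$, and identify $\S$ with its image.
Since $\om$ admits a morphism to every object, it suffices to show that $ax_\om b \in \R$.
So we must show that $f(ax_\om b) = 0$ for every bounded hermitian functional $f$ on $\B(H_\om)$ that vanishes on $\R$.

Write $f = f_1 - f_2$ with $f_l$ positive, and let $\pi_l$ be the GNS representation of $f_l$, with cyclic vector $v_l$.
As $f_1 = f_2$ on $\A$, the map $\pi_1(c)v_1 \mapsto \pi_2(c)v_2$ identifies $K = [\pi_1(\A)v_1]$ with $[\pi_2(\A)v_2]$.
If $K = \{0\}$, then both $f_l$ vanish at $ax_\om b$.
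Otherwise, let $\Theta_l$ be the compression of $\pi_l$ to $K$.
It is a morphism from $\om$ to the representation $\tau_l = (K,\Theta_l|_\S)$, and
\[
f_l(cyd) = \sca{\Theta_l(y)\pi_l(d)v_l, \pi_l(c^*)v_l}, \qquad c,d \in \A, \ y \in \B(H_\om).
\]
Since $\A\R\A \subseteq \R$, the representations $\tau_1$ and $\tau_2$ agree on $\R$.
Therefore $\Theta_1(x_\om) = x_{\tau_1} = x_{\tau_2} = \Theta_2(x_\om)$, and so $f(ax_\om b) = 0$.
\end{proof}

\subsection{Induction}

Let $\M$ implement a $\Delta$-equivalence between $(\S,\A)$ and $(\T,\B)$.
For a representation $\si$ of $(\S,\A)$, put $H_{\si'} = \M \otimes_\A H_\si$, and let $m_\si \colon H_\si \to H_{\si'}$ be the operator $v \mapsto m \otimes v$.
As in \cite{Rie74} and \cite[Section 4]{EKT21}, the induced representation $\si'$ of $(\T,\B)$ is given by
\begin{equation}\label{eq_ind1}
m_\si^*\,\phi_{\si'}(t)\,n_\si = \phi_\si(m^*tn), \qquad m,n \in \M, \ t \in \T .
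\end{equation}
We have $m_\si^*n_\si = \phi_\si(m^*n)$ and $m_\si n_\si^* = \phi_{\si'}(mn^*)$.
For a $\Delta$-morphism $\Theta \colon \si \to \tau$, define $\Theta'$ by
\begin{equation}\label{eq_ind2}
m_\tau^*\,\Theta'(y)\,n_\tau = \Theta(m_\si^*\,y\,n_\si), \qquad y \in \B(H_{\si'}).
\end{equation}
If $y \geq 0$ and $m_1,\dots,m_r \in \M$, then the matrix $\big(\Theta((m_j)_\si^*\,y\,(m_l)_\si)\big)_{j,l}$ lies between $0$ and $\|y\|\big(\phi_\tau(m_j^*m_l)\big)_{j,l}$.
So $\Theta'(y)$ is a well-defined positive operator, and the same argument for matrices shows that $\Theta'$ is ucp.
By \eqref{eq_ind1}, $\Theta'$ is a $\Delta$-morphism, and it is a morphism if $\Theta$ is.
Since $\Theta$ is an $\A$-bimodule map,
\begin{equation}\label{eq_ind3}
\Theta'(m_\si\,x\,n_\si^*) = m_\tau\,\Theta(x)\,n_\tau^*, \qquad x \in \B(H_\si).
\end{equation}
This identity determines $\Theta'$, because the elements $m_\si x n_\si^*$ span a dense subspace of $[\B\,\B(\si')\B]$.

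We obtain a functor $\Ind_\M \colon \fC(\S,\A) \to \fC(\T,\B)$ together with a $\Delta$-extension.
The canonical unitary $\M^* \otimes_\B \M \otimes_\A H_\si \to H_\si$ identifies $(m^*)_{\si'}$ with $m_\si^*$.
Comparing \eqref{eq_ind2} for $\M$ with \eqref{eq_ind3} for $\M^*$, we see that $\Ind_{\M^*}\Ind_\M \cong \id$.
By symmetry, $\Ind_\M$ is an equivalence.

\begin{remark}\label{r_recognise}
Let $\si \mapsto \si'$, $\Theta \mapsto \Theta'$ be any functor $\fC(\S,\A) \to \fC(\T,\B)$.
Suppose that there are linear maps $\M \ni m \mapsto m_\si \in \B(H_\si,H_{\si'})$ whose values have jointly dense range and satisfy \eqref{eq_ind1}, and that \eqref{eq_ind3} holds for all morphisms.
Then the unitaries $m \otimes v \mapsto m_\si v$ define a natural isomorphism between $\Ind_\M$ and the given functor.
\end{remark}

\subsection{Change of unit}

Let $(\S,\A)$ be a faithfully represented pair of type (U).
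We call $h \in \S$ a \emph{normalising order unit} if $h \geq \varepsilon 1$ for some $\varepsilon > 0$ and $h\A = \A h$.
In this case we put
\[
\S_h = h^{-1/2}\S h^{-1/2} \qand \A_h = h^{-1/2}\A h^{1/2} = h^{-1/2}(\A h)h^{-1/2}.
\]
Then $\A_h$ is a C*-algebra with $1 \in \A_h \subseteq \S_h$ and $\A_h\S_h = \S_h$, so $(\S_h,\A_h)$ is a pair.
Abstractly, $\S_h$ is $\S$ with the same matrix cones and with $h$ as its order unit.
If $h \in \A$, then $(\S_h,\A_h) = (\S,\A)$.

Write $h_\si = \phi_\si(h)$.
For a representation $\si$ and a morphism $\Theta \colon \si \to \tau$, set
\begin{align*}
\phi_{R_h\si}(h^{-1/2}sh^{-1/2}) &= h_\si^{-1/2}\phi_\si(s)h_\si^{-1/2}, \\
R_h\Theta(x) &= h_\tau^{-1/2}\,\Theta(h_\si^{1/2}xh_\si^{1/2})\,h_\tau^{-1/2}.
\end{align*}
The first map is ucp.
It sends $h^{-1/2}ah^{1/2}$ to $h_\si^{-1/2}\phi_\si(a)h_\si^{1/2}$ for $a \in \A$, so it is multiplicative on $\A_h$.
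The second map is a morphism $R_h\si \to R_h\tau$.
Thus $R_h \colon \fC(\S,\A) \to \fC(\S_h,\A_h)$ is a functor.
It is invertible, its inverse being given by the normalising order unit $h^{-1} \in \S_h$.

\subsection{Transposition}

For $x \in \B(H)$, let $x^{\rm t} \in \B(\overline{H})$ be the transpose.
Transposing a faithful representation of $(\S,\A)$ gives the opposite pair $(\S^{\op},\A^{\op})$.
The assignments $\phi_{\ft\si}(s^{\rm t}) = \phi_\si(s)^{\rm t}$ and $\ft\Theta(x^{\rm t}) = \Theta(x)^{\rm t}$ define an isomorphism of categories
\[
\ft \colon \fC(\S,\A) \to \fC(\S^{\op},\A^{\op}).
\]

\section{Linearisation of an equivalence}\label{s_lin}

In this section and the next, $\F \colon \fC(\S,\A) \to \fC(\T,\B)$ is an arbitrary equivalence of categories.
We write $\si' = \F(\si)$ and $\Theta' = \F(\Theta)$.
As usual, we work in a fixed universe.
All isomorphism classes of objects then have the same size, so after a natural isomorphism we may assume that $\F$ is bijective on objects.
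Everything we prove about $\F$ applies also to $\F^{-1}$.

\subsection{Products, convexity and direct sums}

\begin{lemma}\label{l_families}
The functor $\F$ extends to an equivalence between the categories of families, which sends $(\si_i)_i$ to $(\si_i')_i$ and preserves the coordinate projections.
\end{lemma}

\begin{proof}
An equivalence extends to the idempotent completions.
An object of the idempotent completion of $\fC(\S,\A)$ is a representation together with an idempotent endomorphism.
The morphisms are the ucp maps between the ranges of the idempotents that respect the copies of $\S$.
The algebra $\B(\si)$ of a family is the range of the block diagonal expectation on $\bigoplus_i \si_i$.
So the families form a full subcategory of the completion, and each family is the categorical product of its members there.
Equivalences preserve products.
\end{proof}

For a representation $\tau$ and a mean $\mu$ on $I$, let $\Av_\mu \colon \tau^I \to \tau$ be the morphism given by $\sca{\Av_\mu(x)v,w} = \mu(i \mapsto \sca{x_iv,w})$.

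\begin{lemma}\label{l_affine}
The functor $\F$ is affine on each set of morphisms, and $\Av_\mu' = \Av_\mu$.
\end{lemma}

\begin{proof}
The left inverses of the diagonal morphism $\tau \to (\tau,\tau)$ are the maps $c_t(x,y) = tx + (1-t)y$ with $t \in [0,1]$.
Hence $c_t' = c_{f(t)}$ for a bijection $f$ of $[0,1]$ that fixes $0$ and $1$.
Since $c_t \circ (c_a,c_b) = c_{ta+(1-t)b}$, we have
\[
f(ta + (1-t)b) = f(t)f(a) + (1-f(t))f(b).
\]
Taking $b = 0$ shows that $f$ is multiplicative, and so increasing.
Taking $a = 0$ and $b = 1$ gives $f(1/2) = 1/2$.
Thus $f$ preserves midpoints, and $f = \id$.
As $t\Theta_1 + (1-t)\Theta_2 = c_t \circ (\Theta_1,\Theta_2)$, the first claim follows.

For $J \subseteq I$, let $d_J \colon (\tau,\tau) \to \tau^I$ put the first variable on $J$ and the second on its complement.
It remains to see that $\Av_\mu$ is the only morphism $\Lambda$ with $\Lambda d_J = c_{\mu(J)}$ for all $J$.
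Such a $\Lambda$ is a bimodule map over the constant families, and it agrees with $\mu$ on $\ell^\infty(I)$.
If $r$ is the projection onto a unit vector $v$, then $r\Lambda(x)r = \Lambda(rxr) = \mu(i \mapsto \sca{x_iv,v})\,r$.
So $\Lambda = \Av_\mu$.
\end{proof}

For representations $\si$ and $\tau$, let $p_1$ and $p_2$ be the compressions of $\si \oplus \tau$ to its summands, and let $\beta_\lambda = \Ad(\lambda \oplus 1)$ for $|\lambda| = 1$.
A unitary $U$ with $p_l \circ \Ad U = p_l$ for $l = 1,2$ acts as a scalar on each summand.
Hence the $\beta_\lambda$ are the only automorphisms $\beta$ with $p_l\beta = p_l$ for $l = 1,2$.

\begin{lemma}\label{l_sums}
There is an isomorphism $\kappa \colon (\si \oplus \tau)' \to \si' \oplus \tau'$ such that $p_l\kappa = p_l'$ for $l = 1,2$, and $\kappa\beta_{-1}'\kappa^{-1} = \beta_{-1}$.
\end{lemma}

\begin{proof}
Let $q = (p_1,p_2)$, and let $j \colon (\si,\tau) \to \si \oplus \tau$ be the block diagonal inclusion.
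Then $qj = \id$ and $jq = \frac12(\id + \beta_{-1})$.
The automorphism $\beta_{-1}'$ has order two.
So it equals $\Ad u$ for a non-scalar selfadjoint unitary $u$ commuting with the image of $\T$.
The eigenspaces of $u$ give a decomposition $(\si \oplus \tau)' = \rho_1 \oplus \rho_2$, with associated morphisms $\tilde q$ and $\tilde\jmath$.
By Lemma \ref{l_affine},
\[
j'q' = \tfrac12(\id + \Ad u) = \tilde\jmath\,\tilde q .
\]
Therefore $q'\tilde\jmath \colon (\rho_1,\rho_2) \to (\si',\tau')$ is an isomorphism.
It is a $*$-isomorphism between sums of two type I factors.
After replacing $u$ by $-u$ if necessary, it has the form $(\Ad U_1, \Ad U_2)$.
Take $\kappa = \Ad(U_1 \oplus U_2)$.
\end{proof}

The isomorphism $\kappa$ is unique up to composition with some $\beta_\lambda$.
Moreover $\kappa\beta_\lambda'\kappa^{-1} = \beta_{\chi(\lambda)}$ for a function $\chi = \chi_{\si,\tau}$ that does not depend on $\kappa$.

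\begin{definition}
The equivalence $\F$ is \emph{oriented} if $\chi_{\si,\tau}(\lambda) = \lambda$ for all $\si$, $\tau$ and $\lambda$.
\end{definition}

The functors $\Ind_\M$ and $R_h$ are oriented, as their formulas show.
For $\ft$ we have $\chi(\lambda) = \bar\lambda$.

\subsection{Anchored morphisms}

Fix a faithful representation $\om$ of $(\S,\A)$.
Then $\om'$ is faithful as well, since it admits a morphism to every object.
For a representation $\si$ we put $\si^+ = \si \oplus \om$, and we use $\om'$ in the same way for $(\T,\B)$.
For families this is done coordinatewise.
Let $p \colon \si^+ \to \si$ and $p_0 \colon \si^+ \to \om^I$ be the compressions.
Let $e \in \B(\si^+)$ be the projection onto the copies of $H_\om$, and write $e^\perp = 1-e$.
We regard an element of $e^\perp\B(\si^+)e$ as a map from $H_\om$ to $\Gamma(\si)$.

\begin{definition}
Let $\si$ be a family, $\tau$ a representation and $\mu$ a mean.
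A morphism $\Theta \colon \si^+ \to \tau^+$ is \emph{anchored over $\mu$} if $p_0\Theta = \Av_\mu p_0$.
An operator $C \colon H_\tau \to E_\mu(\si)$ is \emph{admissible} if it is an $\A$-linear contraction and the map $\phi_\tau - C^*\phi_\si(\cdot)^\mu C$ is completely positive.
\end{definition}

\begin{proposition}\label{p_anchor}
\begin{enumerate}[\upshape(i)]
\item If $\Theta$ is anchored over $\mu$, then there is a unique admissible $C$ such that, with $D = C^*Q_\mu$,
\begin{equation}\label{eq_corner}
\Theta(x)e = Dx, \qquad e\Theta(x) = 0, \qquad \Theta(y)e = 0
\end{equation}
for all $x \in e^\perp\B(\si^+)e$ and $y \in e^\perp\B(\si^+)e^\perp$.
\item Every admissible $C$ arises from some $\Theta$, anchored over $\mu$, which satisfies
\[
p\Theta(x) = C^*p(x)^\mu C + \Lambda(\Av_\mu p_0(x)), \qquad x \in \B(\si^+),
\]
where $\Lambda$ is completely positive and $\Lambda(1) = 1 - C^*C$.
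\item If $C$ is an isometry, then it arises from only one morphism anchored over $\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $J \colon H_\om \to E_\mu(\om^I)$ be the inclusion of the constant families.
The minimal Stinespring dilation of $\Av_\mu p_0$ is the representation $x \mapsto x^\mu$ on $E_\mu(\si^+) = E_\mu(\si) \oplus E_\mu(\om^I)$, with the isometry $J$.

(i) Write $\Theta = V^*\pi(\cdot)V$ with $V$ an isometry.
The subrepresentation generated by $VH_\om$ is the minimal dilation just described.
So we may assume that $\pi$ acts on $E_\mu(\si) \oplus E_\mu(\om^I) \oplus K_1$, and that
\[
Vv = (0,Jv,0) \ \text{ for } v \in H_\om, \qquad Vw = (Cw,C_0w,C_1w) \ \text{ for } w \in H_\tau .
\]
Then $\Theta(z)v = V^*z^\mu Jv$ for $z \in \B(\si^+)$ and $v \in H_\om$.
Taking $z = x$, $z = x^*$ and $z = y$ gives \eqref{eq_corner}.
These identities determine $D$, and hence $C$.
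Since $\Theta$ is multiplicative on $\A$, the operators $V$ and $C$ are $\A$-linear.
Finally, $\phi_\tau$ is a sum of three completely positive maps, the first of which is $C^*\phi_\si(\cdot)^\mu C$.

(ii) The map $\phi_\tau - C^*\phi_\si(\cdot)^\mu C$ sends $a \in \A$ to $(1-C^*C)\phi_\tau(a)$.
By \eqref{eq_arv} it equals $\Lambda\phi_\om$, with $\Lambda$ as stated.
Put
\[
\Theta(x) = (C \oplus J)^*x^\mu(C \oplus J) + \big(\Lambda(\Av_\mu p_0(x)) \oplus 0\big).
\]

(iii) If $C$ is an isometry, then $C_0 = 0$ and $C_1 = 0$ in the proof of (i).
\end{proof}

We call the maps $D = C^*Q_\mu \colon \Gamma(\si) \to H_\tau$, with $\mu$ a mean and $C$ admissible, the \emph{arrows} from $\si$ to $\tau$.
An arrow into a family is a family of arrows into its members, and a morphism into a family is \emph{anchored} if each of its coordinates is.
Arrows are $\A$-linear contractions.

Compositions and convex combinations of anchored morphisms are anchored.
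By \eqref{eq_corner}, their arrows are the corresponding compositions and convex combinations.
Between two representations, the arrows are the $\A$-linear contractions $D$ for which $\phi_\tau - D\phi_\si(\cdot)D^*$ is completely positive.
In particular, contractive intertwiners are arrows.
So are the coordinate evaluations of a family.

Choose an isomorphism $\kappa_\si \colon (\si^+)' \to (\si')^+$ as in Lemma \ref{l_sums} for every representation $\si$, and use these coordinatewise for families.
For $\Theta \colon \si^+ \to \tau^+$ put $\Theta^\sharp = \kappa_\tau\Theta'\kappa_\si^{-1}$.
By Lemmas \ref{l_affine} and \ref{l_sums}, $\Theta$ is anchored over $\mu$ if and only if $\Theta^\sharp$ is.

\begin{proposition}\label{p_arrows}
There is a bijection $D \mapsto D'$ from the arrows $\si \to \tau$ onto the arrows $\si' \to \tau'$ such that, if $D$ is the arrow of $\Theta$, then $D'$ is the arrow of $\Theta^\sharp$.
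It is affine, it preserves compositions and coordinates, and $0' = 0$.
Either $(iD)' = iD'$ for all arrows, or $(iD)' = -iD'$ for all arrows.
\end{proposition}

\begin{proof}
Let $\alpha = \beta_{-1}$, so that $\frac12(\id - \alpha)$ is the projection onto the two off-diagonal corners.
By \eqref{eq_corner}, anchored morphisms $\Theta_1$ and $\Theta_2$ have the same arrow if and only if
\[
(\id - \alpha)\Theta_1(\id - \alpha) = (\id - \alpha)\Theta_2(\id - \alpha).
\]
After expanding and rearranging, this is an equality between two convex combinations of morphisms.
The map $\Theta \mapsto \Theta^\sharp$ is an affine bijection, it respects composition, and $\alpha^\sharp = \alpha$.
So $D \mapsto D'$ is a well-defined affine bijection that preserves compositions and coordinates.
The same reasoning applies to the condition $(\id - \alpha)\Theta(\id - \alpha) = 0$, and gives $0' = 0$.

The arrow of $\beta_\lambda \colon \tau^+ \to \tau^+$ is $\lambda 1$.
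Hence $(i1)' = \chi_{\tau,\om}(i)1$, and this scalar has square $-1$.
Any two representations admit non-zero arrows into their direct sum, so the scalar does not depend on $\tau$.
\end{proof}

We call $\F$ \emph{linear} if $(iD)' = iD'$ for all arrows, that is, if $\chi_{\tau,\om}(i) = i$ for all $\tau$.
An oriented equivalence is linear, and exactly one of $\F$ and $\ft\F$ is linear.

\subsection{Spatial morphisms and invariant subspaces}

We call a morphism $\Theta$ from a family $\si$ to a representation $\tau$ \emph{spatial} if $\Theta(x) = C^*x^\mu C$ for a mean $\mu$ and an isometry $C \colon H_\tau \to E_\mu(\si)$.
Then $C$ is admissible, so $D = C^*Q_\mu$ is an arrow.

\begin{lemma}\label{l_spatial}
In this situation, $\Theta'(y) = \tilde C^*y^\mu\tilde C$ for an isometry $\tilde C$ with $D' = \tilde C^*Q_\mu$.
\end{lemma}

\begin{proof}
Let $\Psi$ be the unique morphism anchored over $\mu$ with arrow $D$; it satisfies $p\Psi = \Theta p$.
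Then $\Psi^\sharp$ is anchored over $\mu$, so $D' = \tilde C^*Q_\mu$ with $\tilde C$ admissible, and $p\Psi^\sharp = \Theta'p$.

Let $\Phi$ be the morphism given by Proposition \ref{p_anchor}(ii) for $\tilde C$.
Its preimage under $\sharp$ is anchored over $\mu$ and has arrow $D$, so it equals $\Psi$.
Thus $p\Phi = \Theta'p$.
Evaluating at $e$ gives $1 - \tilde C^*\tilde C = \Lambda(1) = 0$.
Hence $\Lambda = 0$, and the formula for $\Theta'$ follows.
\end{proof}

By an \emph{invariant subspace} of $H_\tau$ we mean a closed $\A$-invariant subspace.
If $L \neq \{0\}$ is one, then the compression $\tau_L$ of $\tau$ to $L$ is a representation.
The compression map $\tau \to \tau_L$ is spatial, and its arrow is the orthogonal projection $P_L \colon H_\tau \to L$.
By Lemma \ref{l_spatial}, $P_L'$ is a coisometry.
Let $L' \subseteq H_{\tau'}$ be its initial space, and put $\{0\}' = \{0\}$.

\begin{lemma}\label{l_lattice}
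The map $L \mapsto L'$ is an order isomorphism between the lattices of invariant subspaces of $H_\tau$ and $H_{\tau'}$.
Moreover:
\begin{enumerate}[\upshape(i)]
\item the range of an arrow $D \colon \si \to \tau$ is orthogonal to $L$ if and only if the range of $D'$ is orthogonal to $L'$;
\item if $V_l \colon \tau_l \to \tau_1 \oplus \tau_2$ are the inclusions, then $V_1'$ and $V_2'$ are isometries with orthogonal ranges, and $(V_lL)' = V_l'L'$ for every invariant subspace $L$ of $H_{\tau_l}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $L_1 \subseteq L_2$, then $P_{L_1}$ factors through $P_{L_2}$ by an arrow, so $L_1' \subseteq L_2'$.
The arrows $P_L'$ and $P_{L'}$ differ by an invertible arrow, and invertible arrows are unitary.
Hence the corresponding map for $\F^{-1}$ is inverse to $L \mapsto L'$.

Item (i) says that $P_LD = 0$ if and only if $P_L'D' = 0$.

For (ii), the arrows $P_l = V_l^*$ satisfy $P_l'V_j' = \delta_{lj}1$.
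As $P_l'$ is a coisometry and $V_l'$ is a contraction, we get $V_l' = (P_l')^*$.
Finally, $P_{V_lL}$ and $P_LP_l$ differ by an invertible arrow.
\end{proof}

\section{The equivalence bimodule}\label{s_bim}

In this section $\F$ is linear.
Let $\X$ be the space of uniformly bounded families $\xi = (\xi_\si)$ of operators $\xi_\si \colon H_\si \to H_{\si'}$, indexed by the representations of $(\S,\A)$, such that
\begin{equation}\label{eq_natural}
D'\xi_\si = \xi_\tau D \quad \text{for every arrow } D \colon \si \to \tau .
\end{equation}
In \eqref{eq_natural}, $\si$ may be a family, and then $\xi_\si$ acts coordinatewise.
Let $\Y$ be the corresponding space for $\F^{-1}$; its elements are families of operators $\zeta_\si \colon H_{\si'} \to H_\si$.

Families are multiplied componentwise and carry the supremum norm.
We identify $s \in \S$ with $(\phi_\si(s))_\si$, and $t \in \T$ with $(\phi_{\si'}(t))_\si$.
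Since arrows are module maps, $\B\X\A \subseteq \X$ and $\A\Y\B \subseteq \Y$.

\subsection{Existence}

The following is the main step of the proof.

\begin{proposition}\label{p_dense}
For every representation $\tau$ we have $[\xi_\tau H_\tau \mid \xi \in \X] = H_{\tau'}$.
\end{proposition}

\begin{proof}
\emph{Step 1: a universal vector.}
Every vector of a representation lies in a reducing subspace whose dimension is at most the cardinality of $\S$.
Let $(\rho_i,g_i)_{i \in I}$ list, up to unitary equivalence, all representations of at most this dimension, each with a vector in its closed unit ball.
Put $\rho = (\rho_i)$ and $g = (g_i) \in \Gamma(\rho)$.
For every $\tau$, each vector in the unit ball of $H_\tau$ is then of the form $Dg$ for an arrow $D \colon \rho \to \tau$.

\smallskip
\emph{Step 2: a space of functionals.}
For an arrow $D \colon \rho \to \tau$ and $v \in H_{\tau'}$, let $f_{D,v}$ be the functional $\sca{D'(\cdot),v}$ on $\Gamma_0(\rho')$.
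Every functional of norm at most one on $\Gamma_0(\rho')$ has this form, with $\|v\| \leq 1$.
Indeed, extend it to $\Gamma(\rho')$, apply Lemma \ref{l_means}(i), and compose $Q_\mu$ with the projection onto $[\B E_\mu(\rho')]$.
Unless the functional is zero, the result is an arrow into a representation of $(\T,\B)$, and all such arrows are of the form $D'$.
The same holds for any family in place of $\rho$.

Let $L_D = [\A Dg]^\perp \subseteq H_\tau$, and put
\[
\W = \{ f_{D,v} \mid D \text{ an arrow from } \rho, \ v \in L_D' \}.
\]
We claim that $\W$ is a linear subspace, and that
\begin{equation}\label{eq_test}
f_{D,v} \in \W \quad \text{implies} \quad v \in L_D' .
\end{equation}

Given arrows $D_l \colon \rho \to \tau_l$ for $l = 1,2$, consider the arrow $D = \frac12(V_1D_1 + V_2D_2)$ into $\tau_1 \oplus \tau_2$.
We have $V_lL_{D_l} = L_D \cap V_lH_{\tau_l}$, so Lemma \ref{l_lattice} gives
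\begin{equation}\label{eq_meet}
V_l'L_{D_l}' = L_D' \cap V_l'H_{\tau_l'} \qand
f_{D_1,v_1} + f_{D_2,v_2} = 2f_{D,\,V_1'v_1 + V_2'v_2}.
\end{equation}
Hence $\W$ is a subspace.

Suppose now that $f_{D_1,v_1} = f_{D_2,v_2}$ and $v_2 \in L_{D_2}'$.
Then $v = V_1'v_1 - V_2'v_2$ is orthogonal to $D'\Gamma_0(\rho')$.
By non-degeneracy, it is orthogonal to the range of $D'$.
This range is $\B$-invariant, so its orthogonal complement is of the form $L'$.
By Lemma \ref{l_lattice}(i), $L$ is orthogonal to the range of $D$, and so $L \subseteq L_D$.
Thus $v \in L_D'$, and therefore $V_1'v_1 = v + V_2'v_2 \in L_D'$.
By \eqref{eq_meet}, $v_1 \in L_{D_1}'$.
This proves \eqref{eq_test}.

\smallskip
\emph{Step 3: $\W$ is weak* closed.}
By the Krein--\v{S}mulian theorem, it suffices to consider a net $(f_j)_{j \in J}$ in the unit ball of $\W$ that converges weak* to some $f$.
Write $f_j = f_{D_j,v_j}$ with $D_j \colon \rho \to \tau_j$ and $\|v_j\| \leq 1$.
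By \eqref{eq_test}, $v_j \in L_{D_j}'$.
We replace $D_j$ by its composition with the projection onto $L_{D_j}$, or by $0$ if this subspace is zero, and adjust $v_j$ accordingly.
In this way we may assume that $D_jg = 0$.

The $D_j$ form an arrow $D$ into the family $\tau = (\tau_j)_j$, and $Dg = 0$.
Let $\mathcal U$ be an ultrafilter on $J$ that contains the tails.
By Step 2, the functional $\delta \mapsto \lim_{\mathcal U}\sca{\delta_j,v_j}$ on $\Gamma_0(\tau')$ equals $\sca{G'(\cdot),v}$ for some arrow $G$ from $\tau$ and some vector $v$.
Then $f = f_{GD,v}$.
As $GDg = 0$, the subspace $L_{GD}$ is the whole space, and so $f \in \W$.

\smallskip
\emph{Step 4: elements of $\X$.}
Let $\gamma \in \Gamma_0(\rho')$ be annihilated by $\W$.
If $Dg = 0$, then $f_{D,v} \in \W$ for all $v$, so $D'\gamma = 0$.
Applying this to arrows of the form $\frac12(D_1 - D_2)$, we see that
\[
\xi^\gamma_\tau(Dg) := D'\gamma
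\]
defines a map on the unit ball of $H_\tau$.
It is affine, it commutes with multiplication by $i$, and it is bounded by $\|\gamma\|$.
So it extends to a linear operator of norm at most $\|\gamma\|$.

For any family $\si$, each element of the unit ball of $\Gamma(\si)$ is $Dg$ for an arrow $D \colon \rho \to \si$.
For an arrow $G \colon \si \to \tau$ we then have $G'\xi^\gamma_\si Dg = G'D'\gamma = \xi^\gamma_\tau GDg$.
Hence $\xi^\gamma \in \X$.

Finally, let $v \in H_{\tau'}$ be orthogonal to the ranges of all the $\xi^\gamma_\tau$.
For every arrow $D \colon \rho \to \tau$, the functional $f_{D,v}$ vanishes on the preannihilator of $\W$.
By Step 3 it belongs to $\W$, so $v \in L_D'$ by \eqref{eq_test}.
By Step 1, the subspaces $L_D$ have zero intersection.
By Lemma \ref{l_lattice}, so do the $L_D'$.
Thus $v = 0$.
\end{proof}

\subsection{The action on morphisms}

\begin{proposition}\label{p_formula}
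For every morphism $\Theta \colon \si \to \tau$ and all $\xi,\eta \in \X$ we have
\begin{equation}\label{eq_star}
\Theta'(\xi_\si\,x\,\eta_\si^*) = \xi_\tau\,\Theta(x)\,\eta_\tau^*, \qquad x \in \B(\si).
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $\Theta = C^*(\cdot)^\mu C$ is spatial, and let $\tilde C$ be as in Lemma \ref{l_spatial}.
Identity \eqref{eq_natural} for $D = C^*Q_\mu$ reads $\tilde C^*\xi_\si^\mu = \xi_\tau C^*$.
Therefore
\[
\Theta'(\xi_\si x\eta_\si^*) = \tilde C^*\xi_\si^\mu\,x^\mu\,(\eta_\si^\mu)^*\tilde C = \xi_\tau\,C^*x^\mu C\,\eta_\tau^* .
\]
Identity \eqref{eq_star} is clear for the diagonal morphisms $d \colon \si \to \si^I$, and it is preserved by composition.

Next suppose that $\si$ is a representation and that $H_{\tau'}$ has a $\B$-cyclic unit vector $v$.
By Lemma \ref{l_means}(ii), there is a mean $\mu$ on the unit sphere $I$ of $H_{\si'}$ with $\sca{\Theta'(y)v,v} = \mu(w \mapsto \sca{yw,w})$ for all $y$.
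The formula $C(bv) = Q_\mu\big((bw)_{w \in I}\big)$, for $b \in \B$, defines an isometry $C \colon H_{\tau'} \to E_\mu((\si')^I)$.
Since $\Theta'$ is a $\B$-bimodule map, $\Theta' = C^*d(\cdot)^\mu C$.
So $\Theta'$ is a diagonal morphism followed by a spatial one.
By Lemma \ref{l_spatial} for $\F^{-1}$, the same is true of $\Theta$, and \eqref{eq_star} holds.

Now let $\si$ and $\tau$ be arbitrary representations, and let $z$ be the difference of the two sides of \eqref{eq_star}.
Given a unit vector $v \in H_{\tau'}$, write $[\B v] = L'$, and let $\Pi \colon \tau \to \tau_L$ be the compression.
Up to a unitary, $\Pi'$ is the compression to $[\B v]$.
By the previous paragraphs, \eqref{eq_star} holds for $\Pi$ and for $\Pi\Theta$.
Hence $\Pi'(z) = 0$, and so $\sca{zv,v} = 0$.
Thus $z = 0$.

Finally, a morphism from a family is the restriction of a morphism from its direct sum, and a morphism into a family can be tested coordinatewise.
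\end{proof}

\begin{corollary}\label{c_context}
We have
\[
\B\X\S\X^*\B \subseteq \T, \qquad \A\Y\T\Y^*\A \subseteq \S, \qquad [\A\Y\X\A] = \A, \qquad [\B\X\Y\B] = \B .
\]
\end{corollary}

\begin{proof}
By symmetry it suffices to prove the first and the third statement.
By \eqref{eq_star}, each family $\xi s\eta^*$ is preserved by all morphisms of $\fC(\T,\B)$.
So the first statement follows from Lemma \ref{l_invariant}.

Let $x = \zeta\xi$ with $\zeta \in \Y$ and $\xi \in \X$.
Then $Dx_\si = x_\tau D$ for all arrows, so $x$ and $1$ belong to the space $\X$ of the identity functor.
Proposition \ref{p_formula} for that functor gives $\Theta(x_\si) = x_\tau$ for all morphisms.

Suppose that $\si_1$ and $\si_2$ act on the same Hilbert space and agree on $\A$, and let $\si_3$ be their average.
Then $2^{-1/2}1$ is an arrow $\si_l \to \si_3$ for $l = 1,2$, so $x_{\si_1} = x_{\si_3} = x_{\si_2}$.
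By Lemma \ref{l_invariant}, $\A x\A \subseteq \A$.

Hence $[\A\Y\X\A]$ is an ideal of $\A$.
By Proposition \ref{p_dense} for $\F$ and $\F^{-1}$, it acts non-degenerately in every representation of $(\S,\A)$.
As every non-degenerate $*$-representation of $\A$ extends to the pair, this ideal is $\A$.
\end{proof}

\section{The Morita theorems}\label{s_morita}

\subsection{C*-algebras}

\begin{theorem}\label{t_cstar}
Let $\A$ and $\B$ be non-zero C*-algebras, and let $\F \colon \fC(\A) \to \fC(\B)$ be an equivalence.
Then exactly one of $\F$ and $\ft\F$ is oriented.
If $\F$ is oriented, then $\F \cong \Ind_\M$ for an imprimitivity bimodule $\M$.
\end{theorem}

\begin{proof}
Exactly one of $\F$ and $\ft\F$ is linear, oriented equivalences are linear, and $\Ind_\M$ is oriented.
So it suffices to show that a linear $\F$ is of the form $\Ind_\M$.

Put $\M = [\B\X\A]$ and $\N = [\A\Y\B]$.
By Corollary \ref{c_context},
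\[
\M\M^* \subseteq \B, \qquad \N\N^* \subseteq \A, \qquad [\N\M] = \A, \qquad [\M\N] = \B .
\]
Hence $\M^* = [\A\M^*] = [\N\M\M^*] \subseteq [\N\B] = \N$, and likewise $\N^* \subseteq \M$.
Thus $\N = \M^*$, so that $[\M^*\M] = \A$ and $[\M\M^*] = \B$.
Evaluation at $\om$ realises $\M$ as a TRO implementing a strong Morita equivalence.
By \eqref{eq_star} and Remark \ref{r_recognise}, $\F \cong \Ind_\M$.
\end{proof}

\subsection{Operator systems}

\begin{theorem}\label{t_structure}
Let $(\S,\A)$ and $(\T,\B)$ be pairs of type \textup{(U)}, and let $\F \colon \fC(\S,\A) \to \fC(\T,\B)$ be an equivalence.
Then exactly one of $\F$ and $\ft\F$ is oriented.
If $\F$ is oriented, then there are a normalising order unit $h \in \S$ and a TRO $\M$, implementing a $\Delta$-equivalence between $(\S_h,\A_h)$ and $(\T,\B)$, such that
\[
\F \cong \Ind_\M \circ\, R_h .
\]
If in addition $\F$ has a $\Delta$-extension, then $h \in \A$, and $\F$ is induced by a TRO implementing a $\Delta$-equivalence between $(\S,\A)$ and $(\T,\B)$.
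\end{theorem}

\begin{proof}
As before, we may assume that $\F$ is linear.
By Corollary \ref{c_context}, the linear span of $\Y\X$ is a dense ideal of the unital algebra $\A$, so it equals $\A$.
Likewise $\X\Y$ spans $\B$.
Choose a row $\zeta \in M_{1,n}(\Y)$ and a column $\xi \in M_{n,1}(\X)$ with $\zeta\xi = 1$.
Then $\xi\zeta$ is an idempotent in $M_n(\B)$; let $q \in M_n(\B)$ be its range projection.
Replacing $\zeta$ by $\zeta q$, we may assume that
\[
\zeta\xi = 1 \qand \xi\zeta = q .
\]
Corollary \ref{c_context} now gives
\begin{equation}\label{eq_corners}
\S = \zeta M_n(\T)\zeta^*, \qquad \A = \zeta M_n(\B)\xi, \qquad \X = M_{1,n}(\B)\xi, \qquad \Y = \zeta M_{n,1}(\B).
\end{equation}
For instance, $s = \zeta(\xi s\xi^*)\zeta^*$ for $s \in \S$, and $\xi s\xi^* \in M_n(\T)$.

\smallskip
\emph{The order unit.}
Put $h = \zeta\zeta^* \in \S$.
Since $q = \zeta^*\xi^*$, we have $h\xi^*\xi = \zeta q\xi = 1$.
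So $h$ is positive and invertible, and $\xi = \zeta^*h^{-1}$.
The space $\A h = \zeta M_n(\B)\zeta^*$ is selfadjoint, so $h$ is a normalising order unit.

\smallskip
\emph{The TRO.}
Let $u = h^{-1/2}\zeta$, where the square root is taken in each $\B(H_\si)$.
Then $uu^* = 1$ and $u^*u = q$.
Put $\M = \X h^{1/2} = M_{1,n}(\B)u^*$.
We evaluate at $\om$ and use \eqref{eq_corners}.
This shows that $\M$ is a closed TRO with
\[
[\M^*\M] = uM_n(\B)u^* = \A_h \qand [\M^*\T\M] = uM_n(\T)u^* = \S_h .
\]
Also $[\M\M^*] = [M_{1,n}(\B)\,q\,M_{n,1}(\B)] = [\X\Y] = \B$, and so $[\M\S_h\M^*] = \T$.

Let $m = \eta_1h^{1/2}$ and $m_1 = \eta_2h^{1/2}$ with $\eta_1,\eta_2 \in \X$, and let $t \in \T$.
Write $\eta_l = b_l\xi$ with $b_l \in M_{1,n}(\B)$.
Then $s = \zeta b_1^*tb_2\zeta^*$ belongs to $\S$, and for every $\si$ we have
\[
m_\si^*\,\phi_{\si'}(t)\,(m_1)_\si = h_\si^{-1/2}\phi_\si(s)h_\si^{-1/2} = \phi_{R_h\si}(m^*tm_1).
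\]
By \eqref{eq_star}, for every morphism $\Theta \colon \si \to \tau$,
\[
\Theta'\big(m_\si\,x\,(m_1)_\si^*\big) = (\eta_1)_\tau\,\Theta(h_\si^{1/2}xh_\si^{1/2})\,(\eta_2)_\tau^* = m_\tau\,R_h\Theta(x)\,(m_1)_\tau^* .
\]
Remark \ref{r_recognise}, applied to $\F R_h^{-1}$, gives $\F \cong \Ind_\M R_h$.

\smallskip
\emph{The $\Delta$-extension.}
Suppose that $\F$ has a $\Delta$-extension, denoted again by a prime.
Let $\si_1$ and $\si_2$ act on the same Hilbert space and agree on $\A$, and let $\si_3$ be their average.
Then $\Theta = \frac12(p_1 + p_2)$ is a morphism $\si_1 \oplus \si_2 \to \si_3$.
The map $\iota(x) = x \oplus x$ is a $\Delta$-morphism in the other direction.
It satisfies $\Theta\iota = \id$, and $p_1\iota$ and $p_2\iota$ are invertible in $\fC_\Delta(\S,\A)$.

Identify $(\si_1 \oplus \si_2)'$ with $\si_1' \oplus \si_2'$ by Lemma \ref{l_sums}.
The two diagonal corners of the ucp map $\iota'$ are $*$-isomorphisms.
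So $\iota'$ is a block diagonal $*$-homomorphism, and its range commutes with $r = 1 \oplus 0$.
As $\Theta'\iota' = \id$, the range of $\iota'$ lies in the multiplicative domain of $\Theta'$.
Hence $\Theta'(r)$ is central, say $\Theta'(r) = c1$.

Put $z = \sum_j \zeta_j r\zeta_j^*$, where the $\zeta_j$ are the entries of $\zeta$, evaluated at $\si_1 \oplus \si_2$.
By \eqref{eq_star} for $\F^{-1}$,
\[
p_1(z) = h_{\si_1}, \qquad p_2(z) = 0, \qquad \Theta(z) = c\,h_{\si_3}.
\]
Therefore $h_{\si_1} = c(h_{\si_1} + h_{\si_2})$, and $h_{\si_2}$ is a scalar multiple of $h_{\si_1}$.
Applying this conclusion to $\si_1 \oplus \si_1$ and $\si_2 \oplus \si_1$ shows that the scalar is $1$.
By Lemma \ref{l_invariant}, $h \in \A$.

Finally, $h \in \A$ gives $(\S_h,\A_h) = (\S,\A)$ and $\M = \X$.
Remark \ref{r_recognise} now applies directly to $\F$, by \eqref{eq_star}.
\end{proof}

We next show that the functor determines the TRO.

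\begin{proposition}\label{p_unique}
Let $\M_1$ and $\M_2$ implement $\Delta$-equivalences between $(\S,\A)$ and $(\T,\B)$.
Then $\Ind_{\M_1} \cong \Ind_{\M_2}$ if and only if there is a linear bijection $\theta \colon \M_1 \to \M_2$ with $\theta(m)^*t\,\theta(n) = m^*tn$ for all $m,n \in \M_1$ and $t \in \T$.
\end{proposition}

\begin{proof}
Given $\theta$, the unitaries $m \otimes v \mapsto \theta(m) \otimes v$ define a natural isomorphism, by \eqref{eq_ind1} and \eqref{eq_ind2}.

For the converse, we first compute $\X$ for $\F = \Ind_\M$.
Let $\kappa_\si$ be given by the canonical unitary $\M \otimes_\A (H_\si \oplus H_\om) \to H_{\si'} \oplus H_{\om'}$.
Formulas \eqref{eq_ind2} and \eqref{eq_ind3} hold for families as well.
Applied to an anchored morphism and to an element of the off-diagonal corner, they give $D'm_\si = m_\tau D$ and $Dm_\si^* = m_\tau^*D'$.
So $\M \subseteq \X$ and $\M^* \subseteq \Y$.
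By Corollary \ref{c_context},
\[
\M \subseteq [\B\X\A] = [\B\X\M^*\M] \subseteq [\B\X\Y\B\M] \subseteq \M .
\]
Now suppose that $\F$ is replaced by a naturally isomorphic functor, or that the $\kappa_\si$ are chosen differently.
Then each $D'$ is replaced by $U_\tau D'U_\si^*$ for certain unitary equivalences $U_\si$, and each $\xi \in \X$ is replaced by $(U_\si\xi_\si)_\si$.
This does not change the elements $\xi^*t\eta$.
Since $\M = [\B\X\A]$, we obtain the map $\theta$.
\end{proof}

\begin{proof}[Proofs of Theorems A and B]
The functors $\Ind_\M$ are oriented equivalences with $\Delta$-extensions, and $\ft$ is an isomorphism of categories.
So Theorem A follows from Theorem \ref{t_cstar} and Proposition \ref{p_unique}.
Theorem B follows from Theorem \ref{t_structure} and Proposition \ref{p_unique}, applied to $(\S,\A_\S)$ and $(\T,\A_\T)$.
\end{proof}

\subsection{Consequences}

Induction along a tensor product of bimodules is the composition of the inductions.
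Theorem A therefore describes the Picard group of \cite{BGR77}.

\begin{corollary}
The Picard group of a non-zero C*-algebra $\A$ is isomorphic to the group of oriented self-equivalences of $\fC(\A)$, modulo natural isomorphism.
\end{corollary}

The objects of $\fC(\S,\bC)$ are all the ucp maps from $\S$ into the algebras $\B(H)$.
This category remembers exactly the matrix cones.

\begin{corollary}
The categories $\fC(\S,\bC)$ and $\fC(\T,\bC)$ are equivalent if and only if there is a complete order isomorphism, not necessarily unital, from $\S$ onto $\T$ or $\T^{\op}$.
\end{corollary}

\begin{proof}
A TRO with $[\M^*\M] = \bC$ and $[\M\M^*] = \bC$ is spanned by a unitary, so Theorem \ref{t_structure} gives one direction.
Conversely, if $\theta \colon \S \to \T$ is a complete order isomorphism and $h = \theta^{-1}(1)$, then $\S_h$ is unitally completely order isomorphic to $\T$.
\end{proof}

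For the operator system $\S_G \subseteq M_d$ of a finite graph $G$, neither of the additional conditions of Theorem B is needed.

\begin{corollary}
For finite graphs $G$ and $H$, the categories $\fC(\S_G)$ and $\fC(\S_H)$ are equivalent if and only if $\S_G \sim_\Delta \S_H$, if and only if $G$ and $H$ are pullbacks of isomorphic graphs.
\end{corollary}

\begin{proof}
The second equivalence is \cite[Corollary 7.6]{EKT21}.
Graph operator systems are invariant under transposition.
So, by Theorem \ref{t_structure}, it suffices to show that every normalising order unit $h$ of $\S_G$ lies in $\A = \A_{\S_G}$.

The algebra $\A \subseteq M_d$ contains the diagonal matrices \cite[Section 7]{EKT21}, so it is the commutant of its centre.
If $z$ is a central projection of $\A$, then so is $z_1 = hzh^{-1}$.
From $hz = z_1h$ and $zh = hz_1$ we get $h^2z = zh^2$.
Hence $h$ commutes with $z$, and $h \in \A$.
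\end{proof}

\section{Sharpness}\label{s_ex}

We start with the question in \cite[Remark 4.4]{EKT21}.
The category ${\rm Rep}_{\rm C^*}(\S)$ considered there has the same objects as $\fC(\S)$.
Its morphisms are the completely bounded $\A_\S$-bimodule maps $\phi_\si(\S) \to \phi_\tau(\S)$.

\begin{example}\label{e_ekt}
Let $\A$ be a simple unital C*-algebra.
All its representations are faithful and its centre is trivial.
So the morphisms $\phi_\si(\A) \to \phi_\tau(\A)$ are the scalar multiples of $\phi_\tau\phi_\si^{-1}$.
Hence the categories ${\rm Rep}_{\rm C^*}(\A)$, for simple unital $\A$, are all equivalent through linear functors that preserve the completely bounded norm.
Since $\bC$ and the Cuntz algebra $\mathcal O_2$ are not $\Delta$-equivalent, the converse of \cite[Theorem 4.1]{EKT21} is false.
\end{example}

\begin{example}
The singular morphisms cannot be omitted.
For a C*-algebra $\A$, the subcategory of $\fC(\A)$ with only normal morphisms depends only on $\A^{**}$.
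Let $c$ be the algebra of convergent sequences.
Then $c$ and $c \oplus c$ have isomorphic second duals.
Their spectra are not homeomorphic, so they are not strongly Morita equivalent.
\end{example}

\begin{example}
The orientation cannot be omitted.
We always have $\fC(\A) \cong \fC(\A^{\op})$, while N.\,C. Phillips \cite{Phi01} constructed a unital C*-algebra that is not stably isomorphic to its opposite.
\end{example}

\begin{example}
The $\Delta$-extension cannot be omitted from Theorem B.
Let
\[
\S = \{ x \in \bC^4 \mid x_1 + x_3 = x_2 + x_4 \} \qand h = (1,2,3,2) \in \S .
\]
Then $\S_h = \{ x \in \bC^4 \mid x_1 + 3x_3 = 2x_2 + 2x_4 \}$.
Both systems have C*-envelope $\bC^4$ and multiplier algebra $\bC$.
So $R_h$ is an oriented isomorphism of $\fC(\S)$ onto $\fC(\S_h)$.
The state space of $\S$ is a parallelogram, while that of $\S_h$ is a quadrilateral whose diagonals do not bisect each other.
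Thus these function systems are not isomorphic, and by \cite[Theorem 6.1]{EKT21} they are not $\Delta$-equivalent.
\end{example}

\begin{remark}
The proof of Proposition \ref{p_dense} uses non-separable Hilbert spaces, even when $\S$ is separable.
We do not know whether the representations on separable Hilbert spaces suffice in that case.
\end{remark}

\end{document}
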